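\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\def\Re{{\rm Re}}
\def\zb{{\bar z}}
\def\d{{\rm d}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{\bf Classification of Willmore 2-spheres in $S^5$ by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

Ma, Wang and Wang proved that, up to M\"obius transformations, a Willmore 2-sphere in $S^5$ is superconformal in $S^4$, minimal in $\R^5$, or an adjoint transform of an isotropic minimal surface in $\R^5$. We give a short proof of this theorem. Once two holomorphic bundles are split into line bundles, the differential of the conformal Gauss map becomes a $2\times3$ matrix, and the degrees of its entries leave three possibilities. A single lemma then finds the point at infinity of $\R^5$. The proof needs neither the classification in $S^4$ nor any theorem on adjoint transforms.

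\medskip
{\bf Keywords:} Willmore surfaces, conformal Gauss map, Birkhoff--Grothendieck theorem, minimal surfaces, adjoint transform

\medskip
{\bf MSC(2020):} 53A31, 53A10, 53C43

\section{Introduction}

An immersed surface in $S^n$, with mean curvature vector $H$ and Gauss curvature $K$, is called Willmore when it is stationary for the M\"obius invariant integral
\[
\int(|H|^2-K+1)\,\d A .
\]
Willmore surfaces of genus zero were determined in $S^3$ by Bryant, and in $S^4$ by Ejiri, Musso and Montiel.

\begin{theorem}[\cite{Bryant,Ejiri,Montiel,Musso}]\label{thm-S4}
Up to M\"obius transformations, a Willmore 2-sphere in $S^4$ is the twistor projection of a rational curve in $\C P^3$, or a complete minimal surface in $\R^4$ whose ends are embedded and flat.
\end{theorem}

All these surfaces are S-Willmore, that is, they have a dual surface. In $S^5$ a further class appears, described by the adjoint transform of Ma \cite{Ma}. The purpose of this paper is a short proof of the resulting classification.

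\begin{theorem}[Ma--Wang--Wang \cite{MWW}]\label{main}
Let $y:S^2\to S^5$ be a Willmore immersion. After a M\"obius transformation, $y$ is
\begin{enumerate}
\item[(1)] a superconformal surface in $S^4$, the twistor projection of a rational curve in $\C P^3$; or
\item[(2)] a complete minimal surface of genus $0$ in $\R^5$ whose ends are embedded and flat; or
\item[(3)] an adjoint transform of a complete, full, isotropic minimal surface of genus $0$ in $\R^5$.
\end{enumerate}
The surfaces in (1) and (2) are S-Willmore, and those in (3) are not.
\end{theorem}

As in \cite[Section~8.3]{MWW}, the minimal surface in (3) may have branch points. \emph{Full} means that it lies in no hyperplane. This property is implicit in the statement in \cite{MWW}, and the last assertion depends on it.

The proof in \cite{MWW} sets aside the surfaces covered by Theorem~\ref{thm-S4} and treats three further cases by moving frames. It uses holomorphic forms of degrees $6$ and $4$, real analyticity, and a lemma of Chern to extend line bundles and the adjoint transform across singular points. It also quotes the existence, uniqueness and duality theorems for adjoint transforms \cite{Ma}, and Ejiri's isotropy theorem for harmonic 2-spheres in de Sitter space \cite{Ejiri-i}. Ma, Pedit and Wang \cite{MPW} have since extended this method to every $S^n$, by means of two harmonic sequences and a succession of holomorphic forms.

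The proof below depends on none of these results. It consists of three observations.
\begin{enumerate}
\item (Degree count.) The differential of the conformal Gauss map is a holomorphic 1-form with values in the maps from a bundle of rank $3$ and degree $0$ to a bundle of rank $2$ and degree $-2$. Split both into line bundles. At least three of the six matrix entries have negative degree and vanish. This gives the division into cases, with bundles that are smooth on all of $S^2$ from the start (Proposition~\ref{prop-count}).
\item (Common point.) If the differential of a sphere congruence of odd codimension takes values in the summands of positive degree, then all the spheres pass through one point (Lemma~\ref{lem-point}). This is the point at infinity in both (2) and (3).
\item (Linear equations.) The minimal surface in (3) is the solution of five linear equations. Its properties, completeness included, can be read from them (Proposition~\ref{prop-adjoint}).
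\end{enumerate}
We quote only the harmonicity of the conformal Gauss map and two general theorems on vector bundles, those of Koszul--Malgrange and Birkhoff--Grothendieck.

Several ingredients come from earlier work. The hypersphere congruence $\xi$ of Lemma~\ref{lem-xi} and its harmonicity are due to \cite{MWW}; passing to $\xi$ is a reduction of the kind studied in \cite{BW}. That the derivatives of $\xi$ determine the minimal surface is seen in \cite{MWW,MPW}; compare also \cite{EK}. Applying the Birkhoff--Grothendieck theorem to harmonic 2-spheres is a method of Burstall, Rawnsley and Salamon \cite{BR,BRS}, and Micallef and Moore \cite{MM} used the isotropy of the positive summands. For hyperspheres, Lemma~\ref{lem-point} recovers Ejiri's version \cite{Ejiri-i} of Calabi's theorem \cite{Calabi}. A different degree argument, for Willmore surfaces in $S^4$, is in \cite{LP}. What we add is the count in Proposition~\ref{prop-count}, and the use of one lemma for the mean curvature spheres and for $\xi$ alike.

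Section~2 fixes the definitions, and Section~3 contains the first two observations. The theorem is proved in Section~4 for S-Willmore spheres and in Section~5 for the others.

\section{Surfaces and sphere congruences in M\"obius geometry}

Points of $S^5$ are null lines in the Lorentz space $\R^7_1$. We extend its inner product $\<\,,\>$ bilinearly to $\C^7$, and call a subspace \emph{isotropic} if the product vanishes identically on it. Spans and orthogonal complements are complex unless stated otherwise.

Given a real null vector $e\neq0$, choose another one, $o$, with $\<o,e\>=-1$, and let $\R^5$ be their real orthogonal complement. The \emph{Euclidean lift}
\[
x\longmapsto X=o+x+\tfrac12|x|^2e
\]
identifies $\R^5$ conformally with $S^5\setminus\{[e]\}$. A vector orthogonal to $e$ has the form $\nu+he$ with $\nu\in\C^5$. Its square is $\nu\cdot\nu$, and its product with $X$ is $x\cdot\nu-h$.

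Let $M$ be a Riemann surface with local coordinate $z$ and canonical bundle $\KK$. For a sub-bundle $B$ of $M\times\C^7$, the notation $\partial_zB\subset B'$ means that the $z$-derivatives of its local sections take values in $B'$.

A \emph{sphere congruence} is the complexification $F$ of a space-like sub-bundle of $M\times\R^7_1$. The sphere at a point of $M$ consists of the null lines orthogonal to $F$. Projecting the ordinary derivative gives metric connections $D$ on $F$ and $F^\perp$. By the Koszul--Malgrange theorem \cite{KM}, a complex vector bundle with a connection $D$ over a Riemann surface has a holomorphic structure whose local holomorphic sections are the solutions of $D_\zb s=0$. So $F$ and $F^\perp$ are holomorphic bundles, on which $\<\,,\>$ is holomorphic and non-degenerate. Put
\[
A_F:F\to F^\perp,\qquad A_Fs=s_z-D_zs .
\]
Then $A_F\,\d z$ is a bundle map $F\to\KK\otimes F^\perp$. The congruence is a \emph{harmonic} map into the Grassmannian exactly when this bundle map is holomorphic, that is, when $D_\zb(A_Fs)=A_FD_\zb s$ for all $s$.

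\subsection{Willmore and S-Willmore surfaces}

Let $y:M\to S^5$ be a conformal immersion and $Y$ any lift to the light cone, so that $\<Y_z,Y_z\>=0$ and $\<Y_z,Y_\zb\>>0$. The bundles
\[
V=\Span\{Y,Y_z,Y_\zb,Y_{z\zb}\},\qquad N=V^\perp,\qquad P=\Span\{Y,Y_\zb\}
\]
do not depend on $Y$ or $z$. The sphere congruence $N$, of rank $3$, is the \emph{conformal Gauss map}; its spheres are the mean curvature spheres. We write $A=A_N$. The Willmore condition enters only in the following form.

\begin{theorem}[\cite{Bryant,BPP,Ejiri}]\label{thm-harmonic}
The immersion $y$ is Willmore if and only if $A\,\d z:N\to\KK\otimes V$ is holomorphic.
\end{theorem}

The plane $P$ is isotropic, so $P^\perp\cap V=P$. The \emph{Hopf differential} $\kappa$ is the $N$-component of $Y_{zz}$. We have
\begin{equation}\label{eq-P}
P+\partial_zP=V,\qquad \partial_\zb P\subset P+\C\bar\kappa,\qquad A(N)\subset P .
\end{equation}
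The first relation is the definition of $V$, and the second holds because $Y_{\zb\zb}\perp P$. The third follows from $\<An,u\>=-\<n,u_z\>=0$ for sections $n$ of $N$ and $u$ of $P$. By the second, $P$ is a holomorphic sub-bundle of $V$, and $D_\zb\kappa$ is the $N$-component of $Y_{zz\zb}$. Hence $\<An,Y_z\>=-\<n,\kappa\>$ and $\<An,Y_{z\zb}\>=-\<n,D_\zb\kappa\>$, which gives
\begin{equation}\label{eq-ker}
\ker A=N\cap\{\kappa,D_\zb\kappa\}^\perp .
\end{equation}

A Willmore surface is \emph{S-Willmore} if $\kappa$ and $D_\zb\kappa$ are everywhere linearly dependent. By \eqref{eq-ker} this means $\rank A\le1$. A surface is \emph{superconformal}, or \emph{isotropic}, if $\<\kappa,\kappa\>=\<Y_{zz},Y_{zz}\>$ vanishes identically. A superconformal Willmore surface in $S^4$ is S-Willmore, since $\kappa$ and $D_\zb\kappa$ are both orthogonal to $\kappa$ in a normal bundle of rank $2$.

The next lemma is standard \cite{Bryant}.

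\begin{lemma}\label{lem-minimal}
A constant real null vector $e\ne0$ lies in $V$ at every point if and only if $y$ is minimal in $\R^5=S^5\setminus\{[e]\}$. In that case $y$ is S-Willmore, and each point of $y^{-1}([e])$ is a complete, embedded, flat end.
\end{lemma}

\begin{proof}
Off the discrete set $y^{-1}([e])$ we use the Euclidean lift. If $e\in V$, then $V=\Span\{Y,Y_z,Y_\zb,e\}$. The vector $Y_{z\zb}$ is orthogonal to $Y_z,Y_\zb,e$, so it is a multiple of $e$, and $y_{z\zb}=0$. Conversely, $y_{z\zb}=0$ gives $Y_{z\zb}=|y_z|^2e$. Then $e\in V$ and $D_\zb\kappa=0$.

Let $z$ be centred at a point of $y^{-1}([e])$. The inverted surface is a conformal immersion there, so $y/|y|^2=\Re(vz)+O(|z|^2)$ with $v\ne0$ and $v\cdot v=0$. Thus $y=2|v|^{-2}\Re(\bar v/z)+O(1)$. The remainder is bounded and harmonic, so it extends over $z=0$. This is an embedded flat end.
\end{proof}

\subsection{Adjoint transforms}

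We need only the definition, from \cite[Sections 3 and 4.1]{Ma}. Let $x=[X]$ be a Willmore surface, possibly branched. Where it is immersed, denote its bundles $V,N$ by $V^x,N^x$. Let $y=[Y]$ be a conformal map which differs from $x$ on a dense set. Then $y$ is an \emph{adjoint transform} of $x$ if it lies on the mean curvature spheres of $x$ and \emph{co-touches} them:
\begin{equation}\label{eq-adjoint}
Y\in V^x,\qquad
\det\begin{pmatrix}\<X,Y\>&\<X,Y_\zb\>\\ \<X_\zb,Y\>&\<X_\zb,Y_\zb\>\end{pmatrix}=0 .
\end{equation}
Up to a non-zero factor, the determinant is the conjugate of the invariant $\theta$ of \cite{Ma,MWW}. By continuity it is enough to check \eqref{eq-adjoint} on a dense set.

\section{Holomorphic bundles on a Willmore 2-sphere}

\subsection{The positive sub-bundle}

Let $\OO(j)$ be the holomorphic line bundle of degree $j$ on $S^2=\C P^1$.

\begin{theorem}[Birkhoff--Grothendieck \cite{Gr}]
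Every holomorphic vector bundle $E$ on $S^2$ is a direct sum of line bundles $\OO(j)$. Their degrees are unique up to order.
\end{theorem}

A line bundle of negative degree has no non-zero holomorphic section, and $\KK=\OO(-2)$. Therefore
\begin{equation}\label{eq-degree}
\text{a holomorphic map }\OO(i)\to\KK\otimes\OO(j)\text{ is zero unless }j\ge i+2 .
\end{equation}
Let $E_+$ be the sum of the summands of positive degree. It contains every holomorphic line sub-bundle of positive degree, so it does not depend on the splitting. Under a holomorphic bilinear form on $E$, summands $\OO(i)$ and $\OO(j)$ with $i+j>0$ are orthogonal. In particular \emph{$E_+$ is isotropic}.

\begin{lemma}\label{lem-point}
Let $F$ be a sphere congruence of odd rank over $S^2$, and $E=F^\perp$. Suppose that $A_F(F)\subset E_+$. Then $\partial_zE_+\subset E_+$, and $F$ is orthogonal to a constant real null vector $e\neq0$.
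\end{lemma}

\begin{proof}
Let $u$ be a local holomorphic section of $E_+$, so that $u_\zb\in F$. For any section $s$ of $F$ we have $\<u_z,s\>=-\<u,A_Fs\>=0$, because $E_+$ is isotropic. Hence $u_z\in E$. Moreover
\[
(u_z)_\zb=(u_\zb)_z\in F\oplus E_+ .
\]
So the bundle map $E_+\to\KK\otimes(E/E_+)$ induced by $u\mapsto u_z\,\d z$ is holomorphic. It vanishes by \eqref{eq-degree}, which proves $\partial_zE_+\subset E_+$.

Fix a point of $S^2$. The fibre of $E$ there is the complexification of a Lorentz space $E_\R$ of even dimension $2m$. Enlarge the fibre of $E_+$ to an isotropic subspace $U$ of that fibre of complex dimension $m$. If $v+iw\in U$ with $v,w$ real, then $\<v,v\>=\<w,w\>$ and $\<v,w\>=0$, so $w$ is not time-like. Thus ${\rm Im}:U\to E_\R$ is not onto. Both spaces have real dimension $2m$, so $U$ contains a real vector $e\ne0$. It is null, and orthogonal to $F$, $E_+$ and $\bar E_+$ at the chosen point.

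Finally, we know that
\[
\partial_zF\subset F\oplus E_+,\qquad \partial_zE_+\subset E_+,\qquad \partial_\zb E_+\subset F\oplus E_+,
\]
together with the conjugate relations. Along any curve, the products of $e$ with local frames of $F$, $E_+$ and $\bar E_+$ therefore solve a homogeneous linear ordinary differential system. They vanish at one point, hence everywhere.
\end{proof}

\subsection{The degree count}

If $L\subset N$ is an isotropic line sub-bundle over $S^2$, then $N=L\oplus\C\xi\oplus\bar L$ for a real unit section $\xi\perp L$, and $N\cap L^\perp=L\oplus\C\xi$. The section $\xi$ is global because $S^2$ is simply connected.

\begin{proposition}\label{prop-count}
Let $y:S^2\to S^5$ be a Willmore immersion. Then either
\begin{enumerate}
\item[(i)] $A(N)\subset V_+$,
\end{enumerate}
or $N$ has an isotropic holomorphic line sub-bundle $L$ with $A(L)=0$, and one of the following holds:
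\begin{enumerate}
\item[(ii)] $A\xi\equiv0$;
\item[(iii)] $\rank A=2$ outside a finite set.
\end{enumerate}
\end{proposition}

\begin{proof}
The bundle $N$ is isomorphic to its dual. For a global lift $Y$, the section $Y\wedge Y_\zb\,\d\zb$ of $\bar\KK\otimes\Lambda^2P$ has no zeros, so $\deg P=-\deg\bar\KK=-2$. Hence
\[
N=\OO(k)\oplus\OO(0)\oplus\OO(-k),\qquad P=\OO(p)\oplus\OO(-p-2),
\]
with $k\ge0$ and $p\ge-1$. By Theorem~\ref{thm-harmonic} and \eqref{eq-P}, $A\,\d z:N\to\KK\otimes P$ is a matrix of holomorphic sections of line bundles, whose degrees are
\[
\begin{pmatrix}p-k-2&p-2&p+k-2\\ -p-k-4&-p-4&k-p-4\end{pmatrix}.
\]
The first two degrees in the second row are negative. The upper left and lower right degrees add up to $-6$, so one of them is negative too. Thus
\[
A\,\d z=\begin{pmatrix}a&b&c\\0&0&d\end{pmatrix},\qquad\text{where } a\equiv0\ \text{ or }\ d\equiv0 .
\]

Suppose that (i) fails. Then $k>0$, since $k=0$ would give (i) by \eqref{eq-degree}. So $L=\OO(k)$ is isotropic, and $\OO(k)\oplus\OO(0)=N\cap L^\perp=L\oplus\C\xi$. If $a\equiv b\equiv0$, then $A$ kills $L$ and $\xi$, which is (ii). Otherwise $p\ge2$, so $\OO(p)\subset V_+$. As (i) fails, $d\not\equiv0$. Hence $a\equiv0$ and $b\not\equiv0$. This says that $A(L)=0$, and that $A$ has rank $2$ outside the zeros of $bd$.
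\end{proof}

In cases (ii) and (iii), let $\eta$ be a local section of $L$ without zeros. Since $L$ is holomorphic and $A\eta=0$, we have $D_z\bar\eta\in\bar L$ and $\eta_z\in N$. In particular $D_z\xi$ is orthogonal to $\bar\eta$ as well as to $\xi$, so it is a multiple $\lambda\bar\eta$. In terms of the isotropic bundle $W=P\oplus\bar L$, we obtain
\begin{equation}\label{eq-xi}
\xi_z=\lambda\bar\eta+A\xi\in W,\qquad \bar\eta_z\in W,\qquad \bar\eta_\zb\in N .
\end{equation}

\begin{lemma}\label{lem-xi}
In cases (ii) and (iii), $\xi_{z\zb}=q\xi$ for a real function $q$. The bundle $E=\xi^\perp$ satisfies $\xi_z\in E_+$ and $\partial_zE_+\subset E_+$, and $\xi$ is orthogonal to a constant real null vector $e\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq-xi}, the $V$-component of $\xi_{z\zb}$ is $D_\zb(A\xi)=AD_\zb\xi=\bar\lambda A\eta=0$. Also
\[
\<\xi_{z\zb},\bar\eta\>=-\<\xi_z,\bar\eta_\zb\>=-\lambda\<\bar\eta,\bar\eta_\zb\>=0 .
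\]
Being real, $\xi_{z\zb}$ is therefore a multiple of $\xi$. So $\xi_z\,\d z$ is a holomorphic section of $\KK\otimes E$, and $\xi_z\in E_+$ by \eqref{eq-degree}. Now apply Lemma~\ref{lem-point} to $F=\C\xi$.
\end{proof}

\section{S-Willmore 2-spheres in $S^5$}

Cases (i) and (ii) of Proposition~\ref{prop-count} give the first two classes of Theorem~\ref{main}. We saw in Section~2.1 that both classes are S-Willmore.

\begin{proposition}\label{prop-S}
In cases (i) and (ii), $y$ belongs to class (1) or class (2).
\end{proposition}

\begin{proof}
In case (i), Lemma~\ref{lem-point} with $F=N$ gives a constant null vector $e\in V$. By Lemma~\ref{lem-minimal}, $y$ is in class (2).

In case (ii), $\xi_z=\lambda\bar\eta$. Suppose first that $\xi$ is not constant. Then the holomorphic section $\xi_z\,\d z$ has finitely many zeros, and away from them $N=\Span\{\xi,\xi_z,\xi_\zb\}$. So the vector $e$ of Lemma~\ref{lem-xi} lies in $V$ everywhere, and $y$ is again in class (2).

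If $\xi$ is constant, $y$ lies in the 4-sphere defined by $\xi$. By \eqref{eq-ker}, $\kappa$ is orthogonal to $L\oplus\C\xi$. Hence $\kappa\in L$, and $y$ is superconformal. The vector $\bar\eta_\zb\in N$ is orthogonal to $\bar\eta$ and $\xi$, so it lies in $\bar L$. Together with \eqref{eq-P} this gives $\partial_\zb W\subset W$. Thus $W$ is a holomorphic curve of isotropic 3-spaces in $\xi^\perp\cong\C^6$. Each of the two families of such spaces is a $\C P^3$, and the twistor projection assigns to a space its real null line. For $W$ this line is $y$, so $y$ is in class (1).
\end{proof}

\section{Non-S-Willmore 2-spheres in $S^5$}

It remains to treat case (iii), and to show that no surface of class (3) is S-Willmore. The two propositions of this section do this and complete the proof of Theorem~\ref{main}.

\begin{proposition}\label{prop-adjoint}
In case (iii), $y$ is an adjoint transform of a complete, full, isotropic branched minimal surface $x$ in $\R^5$, defined on $S^2$ minus finitely many points.
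\end{proposition}

\begin{proof}
Take $e$ and $E_+$ from Lemma~\ref{lem-xi}, and put $\Pi=\Span\{\xi_z,\xi_{zz}\}\subset E_+$. Since $\rank A=2$ outside a finite set, Lemma~\ref{lem-minimal} shows that
\begin{equation}\label{eq-no}
\text{on no open set does $V$ contain a constant real null vector.}
\end{equation}
As $e\perp\xi$, it follows that the open set $\Omega$ where $\rank A=2$ and $\<e,\bar\eta\>\ne0$ is dense. On $\Omega$ we have $\ker A=L$, so $A\xi\ne0$. By \eqref{eq-xi}, $\<\bar\eta,\xi_{zz}\>=-\<\bar\eta_z,\xi_z\>=0$, and therefore
\begin{equation}\label{eq-eta}
\bar\eta\perp\C\xi\oplus\Pi .
\end{equation}

\emph{Step 1: definition of $x$.}
We claim that $\xi_z,\xi_{zz},e$ are independent on $\Omega$. We know that $\xi_z\ne0$ there, and that $\xi_z\perp P$ identically. If $\xi_{zz}$ were a multiple of $\xi_z$ at some point, then $\xi_z$ would be orthogonal to $P+\partial_zP=V$ at that point, contrary to $A\xi\ne0$. And $e\notin\Pi$ by \eqref{eq-eta}. This proves the claim.

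Write $\xi=\nu+he$, with $\nu:S^2\to S^4\subset\R^5$ and $h:S^2\to\R$. By the claim, $\omega=\nu_z\wedge\nu_{zz}$ is non-zero on $\Omega$. From $\nu_{z\zb}=q\nu$ we get $\omega_\zb\in\nu\wedge\C^5$. So $\omega\,\d z^3$ is a holomorphic section of $\KK^3\otimes\Lambda^2\nu^\perp$, where $\nu^\perp\subset\C^5$ carries the projected connection. Its zeros form a finite set $Z$ and have finite order.

The vectors $\nu_z,\nu_{zz}$ span an isotropic subspace of $\nu^\perp$. This subspace, its conjugate and $\nu$ are mutually orthogonal for the Hermitian product, so
\begin{equation}\label{eq-det}
|\det(\nu,\nu_z,\nu_{zz},\nu_\zb,\nu_{\zb\zb})|=|\omega|^2 .
\end{equation}
Hence the equations
\begin{equation}\label{eq-x}
x\cdot\nu=h,\qquad x\cdot\nu_z=h_z,\qquad x\cdot\nu_{zz}=h_{zz}
\end{equation}
and their conjugates have a unique solution $x:S^2\setminus Z\to\R^5$. They say that the Euclidean lift $X$ is orthogonal to $\C\xi\oplus\Pi$, a condition independent of the coordinate. Counting dimensions,
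\begin{equation}\label{eq-perp}
(\C\xi\oplus\Pi)^\perp=\Pi\oplus\C X\oplus\C e .
\end{equation}

\emph{Step 2: $x$ is conformal, isotropic and harmonic.}
We have $\partial_\zb\Pi\subset\C\xi\oplus\Pi$, because $\xi_{z\zb}=q\xi$. Also $X\perp\xi_\zb$. So $X_\zb$ lies in the space \eqref{eq-perp}. It is orthogonal to $X$ and $e$, hence $X_\zb\in\Pi$. It follows that $X_{\zb\zb}\in\C\xi\oplus\Pi$, and in fact $X_{\zb\zb}\in\Pi$, since
\begin{equation}\label{eq-X}
\<X_{\zb\zb},\xi\>=-\<X_\zb,\xi_\zb\>=\<X,\xi_{\zb\zb}\>=0 .
\end{equation}
As $\partial_zE_+\subset E_+$, the vectors $X_\zb$, $X_{\zb\zb}$ and $X_{z\zb}$ all lie in the isotropic bundle $E_+$. Therefore
\[
x_\zb\cdot x_\zb=x_{\zb\zb}\cdot x_{\zb\zb}=x_{z\zb}\cdot x_{z\zb}=0 .
\]
Since $x_{z\zb}$ is real, it vanishes.

\emph{Step 3: $y$ is an adjoint transform of $x$.}
We work on $\Omega$. By \eqref{eq-eta} and \eqref{eq-perp}, $\bar\eta\equiv\alpha X+\beta e$ modulo $\Pi$. Here $\alpha=-\<\bar\eta,e\>\ne0$ and $-2\alpha\beta=\<\bar\eta,\bar\eta\>=0$. So $\bar\eta$ lies in the isotropic space $\Pi\oplus\C X$.

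In particular $X$ is orthogonal to $\bar\eta,\eta,\xi$, that is, $X\in V$. By \eqref{eq-no}, $x$ is not constant, so it is a branched minimal immersion. At its regular points $V^x=\Span\{X,X_z,X_\zb,e\}$. By $X_\zb\in\Pi$ and \eqref{eq-X} this space is orthogonal to $\xi,\xi_z,\xi_\zb$, whence
\begin{equation}\label{eq-Nx}
N^x=\Span\{\xi,\xi_z,\xi_\zb\}.
\end{equation}
Now \eqref{eq-xi} gives $Y\in V^x$. Since $A\xi\ne0$, we have $N^x\ne N$, so $x$ and $y$ agree on no open set. Finally, $A\xi=\xi_z-\lambda\bar\eta$ is a non-zero vector of $\Span\{Y,Y_\zb\}$. It lies in $\Pi\oplus\C X$, so it is orthogonal to $X$ and $X_\zb$. Thus the determinant in \eqref{eq-adjoint} vanishes.

\emph{Step 4: $x$ is full and complete.}
By \eqref{eq-Nx}, a real normal field of $x$ has the form $r\nu+t\nu_z+\bar t\nu_\zb$. Suppose it is constant, and expand its $z$-derivative in the basis of \eqref{eq-det}. The coefficient of $\nu_{zz}$ gives $t=0$, and then that of $\nu_z$ gives $r=0$. So $x$ is full.

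Let $z$ be centred at a point of $Z$. By \eqref{eq-det} and Cramer's rule, $|x|=O(|z|^{-j})$ for some $j$. Since $x$ is harmonic, the holomorphic function $x_z$ has at most a pole at $0$. If there is no pole, $x$ extends harmonically over the point, which we add to the domain. If there is one, then $|z||x_z|$ is bounded below near $0$, and every path tending to the point has infinite length. So $x$ is complete.
\end{proof}

The last assertion of Theorem~\ref{main} is a local fact.

\begin{proposition}\label{prop-notS}
An immersed adjoint transform $y$ of a full isotropic minimal surface $x$ in $\R^5$ is not S-Willmore.
\end{proposition}

\begin{proof}
Use Euclidean lifts, and let $Q$ be the Hopf differential of $x$. It is isotropic, and $D_\zb Q=0$ as in Lemma~\ref{lem-minimal}. Since $x$ is harmonic, no open piece of it lies in a hyperplane. We may therefore work on a disc where $x$ is immersed, $Q\ne0$ and $y\notin\{x,[e]\}$. Let $\xi$ be a real unit section of $N^x$ orthogonal to $Q$. By \eqref{eq-ker} for $x$, the vector $\xi_z$ lies in $N^x$. It is orthogonal to $\xi$ and $\bar Q$, so $\xi_z=\lambda\bar Q$. By fullness $\xi$ is not constant, and after shrinking the disc $\lambda\ne0$.

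Choose $\tau\in X_\zb+\C X$ and $\sigma\in Y_\zb+\C Y$ orthogonal to both $X$ and $Y$. Then \eqref{eq-adjoint} says that $V^x=\Span\{X,Y,\tau,\bar\tau\}$ and $\<\sigma,\tau\>=0$. So the $V^x$-component of $\sigma$ is a multiple of $\tau$. Writing $Y=X+\bar\alpha X_z+\alpha X_\zb+\beta e$, where $\alpha\ne0$ because $y\ne x$, we find
\[
\sigma\in\alpha\bar Q+\C\tau .
\]
Hence $\sigma,\tau$ span an isotropic plane in the space-like bundle $\{X,Y,\xi\}^\perp$. Let $n$ be a section of this plane, without zeros, with $\<n,\bar\sigma\>=0$. Then $\<n,\bar\tau\>\ne0$, since $\<n,\bar n\>>0$.

The vector $\sigma$ is orthogonal to $\xi_z$ and to $\tau_z\in V^x$. Consequently $\sigma_z$ is orthogonal to $\xi$, $\tau$ and $\sigma$. It follows that $\xi$ and $n$ are orthogonal to $V=\Span\{Y,\sigma,\bar\sigma,\sigma_z\}$. Thus $N=\Span\{\xi,n,\bar n\}$ and $X\in V$. Now
\[
\<A\xi,\bar\sigma\>=\lambda\bar\alpha\<\bar Q,Q\>\ne0,\qquad
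\<A\xi,X\>=0,\qquad
\<An,X\>=-\<n,\bar\tau\>\ne0 .
\]
So $A\xi$ and $An$ are independent, and $\rank A=2$.
\end{proof}

\begin{remark}
Theorem~\ref{thm-S4} has been reproved along the way. If $y$ lies in a 4-sphere, the constant unit vector defining that sphere belongs to $\ker A$. This excludes case (iii), where $\ker A$ is generically isotropic, so Proposition~\ref{prop-S} applies.
\end{remark}

\end{document}
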